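# The Hanna Neumann inequality in fundamental groups of graphs of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group has the finitely generated intersection property (f.g.i.p.) if its finitely generated subgroups are closed under pairwise intersection. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil proved that a graph of locally quasi-convex hyperbolic groups with virtually $\mathbb Z$ edge groups has this property exactly when it contains no $F_2\times\mathbb Z$. We extend their theorem to relatively hyperbolic vertex groups and make it quantitative. If the group is torsion-free and its vertex groups are limit groups or cubulated locally quasi-convex hyperbolic groups, then avoiding $F_2\times\mathbb Z$ implies the strengthened Hanna Neumann inequality, with the optimal constant. We also prove this inequality for every torsion-free cubulated hyperbolic group with the f.g.i.p., which covers acylindrical splittings over arbitrary finitely generated edge groups. For cubulated groups we deduce bilinear bounds on ranks of intersections. The main tool is a criterion for the inequality that requires no subgroup separability.

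## Introduction

A group $G$ has the *finitely generated intersection property* (f.g.i.p.) if $H\cap K$ is finitely generated whenever its subgroups $H$ and $K$ are. Write $\beta(H)$ for the first $L^2$-Betti number of $H$, so that $\beta(H)=\operatorname{rk}(H)-1$ when $H$ is free and non-trivial. We say that $G$ has the *Hanna Neumann property* (h.n.p.) if it has the f.g.i.p. and all finitely generated $H,K\le G$ satisfy

$$\sum_{HgK\in H\backslash G/K}\beta(H\cap gKg^{-1})\ \le\ \beta(H)\,\beta(K).\tag{HN}$$

Taking $H=K\cong F_2$ shows that the constant $1$ cannot be lowered in any group containing $F_2$. The group $F_2\times\mathbb Z$ does not have the f.g.i.p. Our aim is to show that, in a large class of graphs of groups, it is the only obstruction to the h.n.p.

Both properties originate with free groups. Howson [Ho] established the f.g.i.p., Hanna Neumann [N1] conjectured the optimal bound, and Walter Neumann [N2] formulated (HN). It was proved by Friedman [Fr] and Mineyev [Mi], and again by Jaikin-Zapirain [Ja].

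The qualitative theory for amalgams and HNN extensions was developed by Burns [Bu], Cohen [Co] and Kapovich [K1]. Dahmani [Da] treated limit groups, and Bigdely and Wise [BW] gave combination theorems for local relative quasi-convexity. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil [DLLRW] then showed that a graph of locally quasi-convex hyperbolic groups with virtually $\mathbb Z$ edge groups has the f.g.i.p. if and only if it contains no $F_2\times\mathbb Z$. Their theorem gives no bound on the intersections.

On the quantitative side, (HN) was proved for surface groups by Antolín and Jaikin-Zapirain [AJ], and for hyperbolic limit groups by Brown and Kharlampovich [BKh]. Fisher and Morales [FM] proved it for all limit groups, and for graphs of free groups with cyclic edge groups that are hyperbolic relative to virtually abelian subgroups. These proofs use subgroup separability, which fails as soon as $\mathrm{BS}(1,2)$ is a subgroup. For general locally quasi-convex groups, the best result we know is due to Lazarovich and Munro [LM]. They show that, for torsion-free locally quasi-convex subgroups $H,K$ of a fixed hyperbolic group, $\operatorname{rk}(H\cap K)$ is bounded by some function of $\operatorname{rk}H$ and $\operatorname{rk}K$, and they ask about torsion.

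We call a hyperbolic group *cubulated* if it virtually acts properly and cocompactly on a CAT(0) cube complex. The highlights of this paper are as follows.

- The characterisation of [DLLRW] holds for a wider class of vertex groups, which includes limit groups and finitely generated virtually abelian groups.
- For torsion-free graphs of limit groups and cubulated locally quasi-convex hyperbolic groups, its conclusion improves from the f.g.i.p. to the h.n.p. This is new even when the graph is a single vertex, and even when all vertex groups are free.
- In a cubulated hyperbolic group, with or without torsion, the f.g.i.p. implies a bilinear bound on ranks of intersections.

### Technical overview

Let $\mathcal U(G)$ be the algebra of operators affiliated to the group von Neumann algebra of $G$. We say that $G$ has the *cycle embedding property* (c.e.p.) if the corestriction

$$H_1(H;\mathcal U(H))\longrightarrow H_1(G;\mathcal U(G))$$

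is injective for every finitely generated $H\le G$. The coefficients differ on the two sides, so the property does not force $\beta(H)\le\beta(G)$. It weakens the $L^2$-Hall property of [AJ] and makes no reference to finite index subgroups.

**Theorem A** (Theorem 2.4). *A locally indicable group with the f.g.i.p. and the c.e.p. has the h.n.p.*

To prove this we attach two commuting operators to $H$ and $K$ inside a wreath product. They satisfy linear recurrences of orders $\beta(H)$ and $\beta(K)$, and (HN) becomes the familiar bound for such a pair of recurrences. The use of $L^2$-cycles goes back to Mineyev [Mi]. The idea of twisting the coefficients and appealing to the Atiyah conjecture comes from [Ja, AJ].

Linton recently proved that cubulated locally quasi-convex hyperbolic groups are virtually free-by-cyclic [FLS, Appendix]. We show that the $L^2$-Alexander module of such a free-by-cyclic group is free, and deduce the following.

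**Theorem B** (Corollary 3.4). *A torsion-free cubulated locally quasi-convex hyperbolic group is locally indicable and has the c.e.p. and the h.n.p.*

Call a finitely generated group *admissible* if it is hyperbolic relative to finitely generated virtually abelian subgroups and all its finitely generated subgroups are relatively quasi-convex. Examples are locally quasi-convex hyperbolic groups, finitely generated virtually abelian groups, and limit groups [Da]. Our main result is the following.

**Theorem C** (Theorems 4.2, 4.5 and 5.5). *Let $G$ be the fundamental group of a graph of admissible groups with virtually $\mathbb Z$ edge groups.*

1. *$G$ has the f.g.i.p. if and only if it does not contain $F_2\times\mathbb Z$.*
2. *Suppose that $G$ is torsion-free and that each vertex group is a limit group or a cubulated locally quasi-convex hyperbolic group. Then $G$ has the h.n.p. if and only if it does not contain $F_2\times\mathbb Z$.*
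3. *Suppose that the graph is finite, that $G$ is virtually torsion-free, and that each vertex group is cubulated, locally quasi-convex and hyperbolic. If $G$ does not contain $F_2\times\mathbb Z$, then there is a constant $C$ such that all finitely generated $H,K\le G$ satisfy*
$$\operatorname{rk}(H\cap K)\le C\operatorname{rk}(H)\operatorname{rk}(K).\tag{B}$$

Part (1) follows quickly from [BW] and [DLLRW]; the substance lies in (2) and (3). Bilinear growth is optimal, as finite index subgroups of $F_2$ show.

**Theorem D** (Theorem 5.6). *For a cubulated hyperbolic group $G$, the following are equivalent: the f.g.i.p., local quasi-convexity, and the bound (B) for some $C$. If $G$ is torsion-free, they are also equivalent to the h.n.p.*

Theorem D applies to every finite acylindrical graph of cubulated locally quasi-convex hyperbolic groups with finitely generated edge groups, by (H4) below. One-relator groups of primitivity rank different from $2$ are cubulated and locally quasi-convex (see [Li]), so they satisfy (B), and (HN) when they are torsion-free.

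We do not remove the cubulation or torsion hypotheses from parts (2) and (3). Cubulation enters part (2) only through Linton's theorem, whose conclusion is conjectured for all infinite locally quasi-convex hyperbolic groups (see the introduction of [Li]). Removing it would show that every non-elementary torsion-free locally quasi-convex hyperbolic group has $\beta\ge1$, which to our knowledge is open.

### Outline of the paper

Section 1 fixes notation and states the results we quote. Theorem A is proved in Section 2 and Theorem B in Section 3. Section 4 contains the first two parts of Theorem C. Section 5 compares $\beta$ with the rank, and completes the proofs of Theorems C and D.

## 1. Groups and rings

We first recall the rings attached to a group, then introduce the notion of independence used throughout, and finally list the geometric results we need.

### 1.1 On group rings

Groups are countable. A group is *locally indicable* if each non-trivial finitely generated subgroup maps onto $\mathbb Z$. Such groups are torsion-free, and their class is closed under subgroups and extensions. We write $I_G$ for the augmentation ideal of $\mathbb CG$ and $\otimes_G$ for the tensor product over $\mathbb CG$.

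Let $\mathcal N(G)$ be the group von Neumann algebra and $\mathcal D(G)$ the division closure of $\mathbb CG$ in $\mathcal U(G)$. An inclusion $H\le G$ induces inclusions of all these rings. A general reference for the following facts is [Lü].

- **(R1)** $\mathcal U(G)$ is the left and right Ore localisation of $\mathcal N(G)$ at its non-zero-divisors. Elements of $\mathcal N(G)$ have square-summable Fourier series, and $\mathcal N(H)$ consists of those supported on $H$. Truncation to $H$ is an $\mathcal N(H)$-bimodule map $E_H\colon\mathcal N(G)\to\mathcal N(H)$.
- **(R2)** If $G$ is locally indicable, then $\mathcal D(G)$ is a division ring [JL, Theorem 1.1], and $\dim H_n(G;\mathcal D(G))$ is the $n$-th $L^2$-Betti number. Moreover, $\mathcal D(G)$ is the union of the $\mathcal D(S)$ with $S\le G$ finitely generated.
- **(R3)** The map $\mathcal U(H)\otimes_H\mathbb CG\to\mathcal U(G)$ is injective. It is bijective if $H$ has finite index.
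- **(R4)** If $G=F\rtimes\langle t\rangle$ is locally indicable, then $R=\mathcal D(F)\otimes_F\mathbb CG$ is a skew Laurent polynomial ring $\mathcal D(F)[t^{\pm1}]$, and $\mathcal D(G)$ is its Ore ring of fractions.
- **(R5)** $\beta(G)\le\operatorname{rk}(G)$, and $\beta(H)=[G:H]\beta(G)$ for finite index. If $H$ is an amenable subgroup of a locally indicable group $G$, then $H_1(H;\mathcal U(G))=0$, and $H_0(H;\mathcal U(G))=0$ unless $H=1$. The same holds with coefficients in $\mathcal D(G)$.

### 1.2 On cycles and independence

In this subsection $G$ is locally indicable. Put

$$V(G)=H_1(G;\mathcal D(G))=\ker\big(\mathcal D(G)\otimes_G I_G\to\mathcal D(G)\big).$$

This is a left $\mathcal D(G)$-space of dimension $\beta(G)$, and $H_1(G;\mathcal U(G))=\mathcal U(G)\otimes_{\mathcal D(G)}V(G)$. For $H\le G$, let $V_G(H)$ be the image of $V(H)$ in $V(G)$. It is a $\mathcal D(H)$-subspace.

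**Lemma 1.1.** *For $K\le G$ and $g\in G$ we have $V_G(gKg^{-1})=g\,V_G(K)$.*

*Proof.* Conjugation sends $z=\sum d_i\otimes a_i\in V(K)$ to

$$\sum gd_ig^{-1}\otimes ga_ig^{-1}=\sum gd_i\otimes a_i+g\Big(\sum d_ia_i\Big)\otimes(g^{-1}-1)=gz,$$

because $\sum d_ia_i=0$. ∎

**Definition 1.2.** Let $V$ be a left $\mathcal D(G)$-space and $H\le G$. A family $(v_i)$ in $V$ is *$H$-independent* if the elements $1\otimes v_i$ of $\mathcal U(G)\otimes_{\mathcal D(G)}V$ are left linearly independent over $\mathcal U(H)$.

**Lemma 1.3.** *Let $H,A\le G$, let $V$ be a $\mathcal D(A)$-space, and let the elements $g_a\in G$ lie in distinct $(H,A)$-double cosets. For each $a$, let $(v_{ab})_b$ be an $(A\cap g_a^{-1}Hg_a)$-independent family in $V$. Then $(g_a\otimes v_{ab})_{a,b}$ is $H$-independent in $\mathcal D(G)\otimes_{\mathcal D(A)}V$.*

*Proof.* Let $v_{ab,s}\in\mathcal D(A)$ be the coordinates of $v_{ab}$ in some basis. Consider a finite relation

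$$\sum_{a,b}\mu_{ab}\,g_a\,v_{ab,s}=0\quad\text{for all }s,\qquad\mu_{ab}\in\mathcal U(H).$$

By (R1) we may assume $\mu_{ab}\in\mathcal N(H)$, and we may choose a non-zero-divisor $q\in\mathcal N(A)$ such that all the $v_{ab,s}q$ involved lie in $\mathcal N(A)$.

Fix an index $c$ and $h\in H$. Multiply the relation by $g_c^{-1}h^{-1}$ on the left and by $q$ on the right, and apply $E_A$. The element $g_c^{-1}h^{-1}\mu_{ab}g_a$ is supported on $g_c^{-1}Hg_a$, which misses $A$ if $a\ne c$. Hence

$$\sum_bE_A(g_c^{-1}h^{-1}\mu_{cb}g_c)\,v_{cb,s}=0\quad\text{for all }s.$$

The coefficients lie in $\mathcal N(A\cap g_c^{-1}Hg_c)$, so they vanish. In particular, the Fourier coefficient of $\mu_{cb}$ at $h$ is zero. As $c$ and $h$ were arbitrary, all $\mu_{ab}$ are zero. ∎

**Definition 1.4.** A subgroup $H\le G$ is *cycle-embedded* if $H_1(H;\mathcal U(H))\to H_1(G;\mathcal U(G))$ is injective. Equivalently, some (hence every) $\mathcal D(H)$-basis of $V(H)$ maps to an $H$-independent family in $V(G)$.

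Thus $G$ has the c.e.p. when all its finitely generated subgroups are cycle-embedded.

**Lemma 1.5.** *Let $G_1\le G$ have finite index. Then $H$ is cycle-embedded in $G$ if and only if $H\cap G_1$ is cycle-embedded in $G_1$.*

*Proof.* By (R3) and Shapiro's lemma, the corestrictions for $G_1\le G$ and for $H\cap G_1\le H$ are bijective. ∎

**Example 1.6.** Limit groups are residually free, hence locally indicable. They also have the $L^2$-Hall property [BKh], [FM, Theorem B]: every finitely generated $H\le G$ lies in a finite index subgroup $G_1$ such that $H_1(H;\mathcal U(G))\to H_1(G_1;\mathcal U(G))$ is injective. Since $H_1(H;\mathcal U(H))$ embeds in $H_1(H;\mathcal U(G))$, the subgroup $H$ is cycle-embedded in $G_1$. By Lemma 1.5, limit groups have the c.e.p.

### 1.3 On hyperbolic and relatively hyperbolic groups

A finitely generated group acting on a tree acts cocompactly on some subtree. If the edge stabilisers are finitely generated, then so are the vertex stabilisers [BW, Lemma 2.5]. We use this without comment, together with the following results.

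- **(H1)** In a hyperbolic group, an intersection of two quasi-convex subgroups is quasi-convex [Sh]. If $S$ is quasi-convex, then $S\cap gSg^{-1}$ is infinite for only finitely many double cosets $SgS$ [GMRS].
- **(H2)** A cubulated locally quasi-convex hyperbolic group is virtually free-by-cyclic [FLS, Appendix]. The free kernel may have infinite rank.
- **(H3)** A finitely generated free-by-cyclic group is an HNN extension of a finitely generated free group in which one associated subgroup is a free factor [FH], [Li].
- **(H4)** The fundamental group of a finite acylindrical graph of cubulated hyperbolic groups with quasi-convex edge groups is hyperbolic and cubulated [BF], [K2], [Ag], [Wi, Theorem 13.3].
- **(H5)** Let a hyperbolic group act cocompactly on a tree, with almost malnormal quasi-convex edge stabilisers and locally quasi-convex vertex stabilisers. Then every finitely generated subgroup whose vertex stabilisers are finitely generated is quasi-convex [BW, Theorem C].
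- **(H6)** In a relatively hyperbolic group, an intersection of two relatively quasi-convex subgroups is relatively quasi-convex. A relatively quasi-convex subgroup $H$ is hyperbolic relative to finitely many of its intersections with maximal parabolic subgroups, and every infinite such intersection is conjugate in $H$ to one of these [Hr, Theorems 1.2 and 9.1]. They are finitely generated if $H$ is [O1].
- **(H7)** Adding a maximal virtually cyclic loxodromic subgroup to the peripheral family preserves relative hyperbolicity [O2] and relative quasi-convexity of subgroups [Ya].

## 2. The c.e.p. and a general criterion for the h.n.p.

In this section we prove Theorem A. We begin with the bound for two commuting recurrences.

**Lemma 2.1.** *Let $X,Y$ be commuting endomorphisms of a vector space over a division ring, and let $w_1,\dots,w_r$ be vectors. Suppose that the $X^iw_s$ span a space of dimension at most $h$, and that the $Y^jw_s$ span a space of dimension at most $k$ (where $i,j\ge0$). Then the $X^iY^jw_s$ span a space of dimension at most $hk$.*

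*Proof.* Let $P_s$, $Q_s$ and $M_s$ be the spans of the $X^iw_{s'}$, the $Y^jw_{s'}$ and the $X^iY^jw_{s'}$ with $s'\le s$. Put $h_s=\dim P_s/P_{s-1}$ and $k_s=\dim Q_s/Q_{s-1}$.

Modulo $P_{s-1}$, the vector $X^{h_s}w_s$ is a combination of the $X^iw_s$ with $i<h_s$. The analogous statement holds for $Y$. The space $M_{s-1}$ contains $P_{s-1}$ and $Q_{s-1}$ and is invariant under $X$ and $Y$. Hence $M_s/M_{s-1}$ is spanned by the $X^iY^jw_s$ with $i<h_s$ and $j<k_s$. Therefore $\dim M_r\le\sum_sh_sk_s\le hk$. ∎

Fix a locally indicable group $G$ and subgroups $H,K$. Let $Z$ be the free abelian group with basis $G/H\sqcup G/K$, written multiplicatively, and let

$$\Gamma=Z\rtimes G,\qquad\Omega=\mathcal D(\Gamma).$$

The group $\Gamma$ is locally indicable, so $\Omega$ is a division ring. Let $x,y\in Z$ be the basis elements given by the cosets $H$ and $K$, and put $y_g=gyg^{-1}$. Then $x$ commutes with $\mathcal D(H)$, and $y$ commutes with $\mathcal D(K)$.

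**Lemma 2.2.** *Let $f,g\in G$, and let $0\ne\mu\in\mathcal U(\Gamma)$ satisfy $x\mu=\mu x$ and $y_f\mu=\mu y_g$. Then $HfK=HgK$. If $f=g$, then $\mu\in\mathcal U\big(Z\rtimes(H\cap gKg^{-1})\big)$.*

*Proof.* The operators $\rho=(1+\mu^*\mu)^{-1}$ and $\nu=\mu\rho$ lie in $\mathcal N(\Gamma)$. Since $\mu^*\mu$ commutes with $x$ and $y_g$, so does $\rho$, and $\nu$ satisfies the same two equations as $\mu$.

The Fourier coefficients of $\nu$ are therefore invariant under $\gamma\mapsto x\gamma x^{-1}$ and $\gamma\mapsto y_f\gamma y_g^{-1}$. Being square-summable, they vanish on infinite orbits. For $\gamma=z\ell$ with $z\in Z$ and $\ell\in G$, we have

$$x^n\gamma x^{-n}=(x\cdot\ell x^{-1}\ell^{-1})^n\gamma,\qquad y_f^n\gamma y_g^{-n}=(y_f\,y_{\ell g}^{-1})^n\gamma.$$

So if $\gamma$ is in the support of $\nu$, then $\ell\in H$ and $\ell gK=fK$. As $\nu\ne0$, this proves the first claim.

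If $f=g$, it also shows that $\nu$ is supported on $Z\rtimes(H\cap gKg^{-1})$. The same argument applies to $\rho$, and $\mu=\nu\rho^{-1}$. ∎

**Proposition 2.3.** *Let $V$ be a left $\mathcal D(G)$-space. Let $U\subseteq V$ be a $\mathcal D(H)$-subspace of finite dimension $h$, and $W\subseteq V$ a $\mathcal D(K)$-subspace of finite dimension $k$. Let $g_1,\dots,g_n$ lie in distinct $(H,K)$-double cosets, and put $L_a=H\cap g_aKg_a^{-1}$. If each $U\cap g_aW$ contains an $L_a$-independent family $u_{a1},\dots,u_{al_a}$, then $\sum_al_a\le hk$.*

*Proof.* Replacing $V$ by the span of $U$ and $W$, we may assume that $V=\mathcal D(G)^r$. Let $I$ be the set of pairs $(a,b)$ with $1\le b\le l_a$. Consider the right $\Omega$-space of columns $\Omega^I$, and let $w_s\in\Omega^I$ be the column of $s$-th coordinates $u_{ab,s}$.

Let $X$ and $Y$ be left multiplication by the diagonal matrices whose $(a,b)$-entries are $x$ and $y_{g_a}$ respectively. These are commuting right $\Omega$-linear maps. Let $M$ be the span of all the $X^iY^jw_s$.

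*Claim 1: $\dim M\le hk$.* Choose a basis $z_1,\dots,z_h$ of $U$, and write $u_{ab}=\sum_pd_{ab,p}z_p$ with $d_{ab,p}\in\mathcal D(H)$. Then

$$x^iu_{ab,s}=\sum_pd_{ab,p}\,(x^iz_{p,s}).$$

So every $X^iw_s$ lies in the right span of the $h$ columns $(d_{ab,p})_{(a,b)}$.

Similarly, choose a basis $z'_1,\dots,z'_k$ of $W$, and write $u_{ab}=g_a\sum_pe_{ab,p}z'_p$ with $e_{ab,p}\in\mathcal D(K)$. Then

$$y_{g_a}^ju_{ab,s}=\sum_p(g_ae_{ab,p})\,(y^jz'_{p,s}).$$

So every $Y^jw_s$ lies in the right span of the $k$ columns $(g_ae_{ab,p})_{(a,b)}$. The claim follows from Lemma 2.1.

*Claim 2: $M=\Omega^I$.* Suppose not. The rows $\lambda$ with $\lambda M=0$ then form a non-zero left $\Omega$-space, closed under right multiplication by $X$ and $Y$. Choose a non-zero such row of minimal support, scaled so that $\lambda_{cd}=1$ for some $(c,d)$.

The rows $\lambda X-x\lambda$ and $\lambda Y-y_{g_c}\lambda$ also annihilate $M$. Their supports lie in that of $\lambda$ and omit $(c,d)$, so both rows are zero. That is,

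$$x\lambda_{ab}=\lambda_{ab}x\quad\text{and}\quad y_{g_c}\lambda_{ab}=\lambda_{ab}y_{g_a}\qquad\text{for all }(a,b).$$

By Lemma 2.2, $\lambda_{ab}=0$ for $a\ne c$, and $\lambda_{cb}\in\mathcal U(Z\rtimes L_c)$. The equations $\lambda w_s=0$ now give a non-trivial relation among the $u_{cb}$ over $\mathcal U(Z\rtimes L_c)$.

On the other hand, $(Z\rtimes L_c)\cap G=L_c$. Lemma 1.3, applied to the subgroups $Z\rtimes L_c$ and $G$ of $\Gamma$, shows that the $u_{cb}$ are $(Z\rtimes L_c)$-independent. This contradiction proves the claim.

The two claims give $|I|\le hk$. ∎

**Theorem 2.4.** *A locally indicable group $G$ with the f.g.i.p. and the c.e.p. has the h.n.p.*

*Proof.* Let $H,K\le G$ be finitely generated. Put $U=V_G(H)$ and $W=V_G(K)$, which have dimensions at most $\beta(H)$ and $\beta(K)$. Take finitely many $g_a$ in distinct double cosets.

Each $L_a=H\cap g_aKg_a^{-1}$ is finitely generated, hence cycle-embedded. So $V_G(L_a)$ contains an $L_a$-independent family of size $\beta(L_a)$. By Lemma 1.1, $V_G(L_a)\subseteq U\cap g_aW$. Proposition 2.3 gives $\sum_a\beta(L_a)\le\beta(H)\beta(K)$. ∎

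## 3. The h.n.p. for cubulated locally quasi-convex groups

In this section we establish the c.e.p. for free groups, then for locally quasi-convex free-by-cyclic groups, and deduce Theorem B.

**Lemma 3.1.** *Let $F$ be a free group and $S\le F$ any subgroup.*

1. *$S$ is cycle-embedded in $F$.*
2. *Let $P$ be a free factor of $F$. If the $\mathcal D(F)$-span of $V_F(P)$ contains a non-zero element of $V_F(S)$, then $S\cap fPf^{-1}$ is non-cyclic for some $f\in F$.*

*Proof.* Let $T$ be the Cayley tree of $F$ for a basis $\mathcal B$. Its chain complex is a free resolution over every subgroup. So $H_1(S;\mathcal U(S))$ is the module of cycles in $\mathcal U(S)\otimes_SC_1(T)$, and the corestriction is induced by

$$\mathcal U(S)\otimes_SC_1(T)\to\mathcal U(F)\otimes_FC_1(T).$$

This map is a direct sum, indexed by $\mathcal B$, of copies of the injection in (R3). This proves (1).

For (2), choose $\mathcal B$ to contain a basis $\mathcal B_P$ of $P$. The coordinates of elements of $V_F(P)$ vanish outside $\mathcal B_P$. By the injectivity just proved, there is a non-zero cycle in $\mathcal D(S)\otimes_SC_1(T)$ supported on the edges labelled by $\mathcal B_P$. These edges form a forest whose components are the translates of the Cayley tree of $P$. The space of cycles supported on it is therefore

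$$\bigoplus_{SfP}H_1\big(S\cap fPf^{-1};\mathcal D(S)\big).$$

By (R5), this is zero if all the intersections are cyclic. ∎

Together with Theorem 2.4, part (1) reproves the theorem of Friedman and Mineyev.

Now let $G=F\rtimes\langle t\rangle$ with $F$ free, so that $G$ is locally indicable, and let $R=\mathcal D(F)[t^{\pm1}]$. Shapiro's lemma and the flatness of Ore localisation give

$$V(F)=H_1(G;R),\qquad H_n(G;\mathcal D(G))=\mathcal D(G)\otimes_RH_n(F;\mathcal D(F)).\tag{3.1}$$

In particular, $V(F)$ is a left $R$-module. By the computation in Lemma 1.1, $t$ acts on it by conjugation.

**Proposition 3.2.** *Suppose that $G=F\rtimes\langle t\rangle$ is hyperbolic and locally quasi-convex. Then $V(F)$ is a free $R$-module of finite rank, and every subgroup of $F$ is cycle-embedded in $G$.*

*Proof.* The ring $R$ is a left and right principal ideal domain. The module $V(F)$ is finitely generated, being a submodule of $R\otimes_GI_G$. To prove that it is free, it suffices to show that its torsion submodule $N$ is zero.

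The module $N$ is finitely generated and torsion, so it has finite dimension over $\mathcal D(F)$. A basis of $N$ involves finitely many basis elements of $F$ and finitely many coefficients. By (R2), it lies in $V_F(S)$ for some finitely generated free factor $S$ of $F$. For each $n$, the space $N=t^nN$ is then spanned by elements of $V_F(t^nSt^{-n})$, and $t^nSt^{-n}$ is a free factor of $F$.

If $N\neq0$, Lemma 3.1(2) provides $f_n\in F$ such that $S\cap(f_nt^n)S(f_nt^n)^{-1}$ is infinite. The elements $f_nt^n$ have distinct images in $G/F$, so they lie in distinct $(S,S)$-double cosets. As $S$ is quasi-convex, this contradicts (H1).

Thus $V(F)\cong R^r$ and $V(G)\cong\mathcal D(G)^r$. The corestriction for $F\le G$ becomes $(\mathcal U(F)\otimes_F\mathbb CG)^r\to\mathcal U(G)^r$, which is injective by (R3). Composing with Lemma 3.1(1) gives the last assertion. ∎

The next proof uses a Følner argument in the style of Elek [El].

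**Theorem 3.3.** *A locally quasi-convex hyperbolic group $G=F\rtimes\langle t\rangle$ with $F$ free has the c.e.p.*

*Proof.* Let $H\le G$ be finitely generated. By Proposition 3.2 we may assume $H\not\le F$. By Lemma 1.5 we may replace $G$ by its finite index subgroup $FH$ and choose $t\in H$. Then $H=E\rtimes\langle t\rangle$ with $E=H\cap F$.

By (3.1) applied to $H$, the space $V(H)$ has a basis $z_1,\dots,z_h$ consisting of elements of $V(E)$. The family $(t^jz_i)_{i,j}$ is then linearly independent over $\mathcal D(E)$ in $V(E)$. By Proposition 3.2,

$$\text{the family }(t^jz_i)_{i,j}\text{ is }E\text{-independent in }V(G).\tag{3.2}$$

Suppose that $(z_i)$ is not $H$-independent in $V(G)$. Let $P$ be the $h\times r$ matrix over $R$ whose rows are the coordinates of the $z_i$ in $V(F)\cong R^r$. By (R1), there are a non-zero-divisor $q\in\mathcal N(F)$ and an integer $c$ such that every entry of $Pq$ has the form $\sum_{|j|\le c}t^j\nu_j$ with $\nu_j\in\mathcal N(F)$.

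The map $\xi\mapsto\xi Pq$ is a bounded $H$-equivariant operator $\ell^2(H)^h\to\ell^2(G)^r$, and it changes degrees in $t$ by at most $c$. Its kernel $\mathcal K$ is non-zero, since a relation among the $z_i$ can be taken with coefficients in $\mathcal N(H)$. Let $p$ be the orthogonal projection onto $\mathcal K$, and let $\varepsilon=\dim_{\mathcal N(H)}\mathcal K>0$.

Let $\pi_n$ be the projection of $\ell^2(H)^h$ onto the degrees in $[0,n)$, and let $\mathcal K_n$ be the closure of $\pi_n\mathcal K$. The operator $\pi_np\pi_n$ is an $E$-equivariant positive contraction. Its range lies in $\mathcal K_n$ and its $\mathcal N(E)$-trace is $n\varepsilon$. Hence $\dim_{\mathcal N(E)}\mathcal K_n\ge n\varepsilon$.

The vectors of $\mathcal K_n$ supported in degrees $[2c,n-2c)$ thus form a closed $E$-invariant subspace of dimension at least $n\varepsilon-4ch$. For large $n$ this subspace is non-zero. Projecting a suitable basis vector onto it, we find a non-zero element $\eta$ whose entries are finite sums $\eta_i=\sum_j\eta_{ij}t^j$ with $\eta_{ij}\in\mathcal N(E)$.

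Since $\eta\in\mathcal K_n$, the vector $\eta Pq$ vanishes in degrees $[c,n-c)$. By the choice of the support of $\eta$, it vanishes in all other degrees too. So $\eta P=0$, that is, $\sum_{i,j}\eta_{ij}\otimes t^jz_i=0$. This contradicts (3.2). ∎

**Corollary 3.4.** *A torsion-free cubulated locally quasi-convex hyperbolic group $G$ is locally indicable and has the c.e.p. and the h.n.p.*

*Proof.* Let $1\ne L\le G$ be finitely generated. It is torsion-free and hyperbolic, so it has a finite classifying space. By (H2) it is virtually free or virtually free-by-cyclic. Its cohomological dimension is therefore at most $2$, by Serre's theorem, and its second $L^2$-Betti number vanishes by (3.1).

It follows that $1-b_1(L)+b_2(L)=\chi(L)=-\beta(L)\le0$, so $b_1(L)\ge1$. Thus $G$ is locally indicable.

The c.e.p. follows from (H2), Theorem 3.3 and Lemma 1.5. The f.g.i.p. follows from (H1). Now apply Theorem 2.4. ∎

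## 4. The f.g.i.p. and the h.n.p. for graphs of admissible groups

In this section $G$ is the fundamental group of a graph of admissible groups with virtually $\mathbb Z$ edge groups, and $T$ is its Bass–Serre tree. Any finite subset of $G$ lies in the fundamental group of a finite connected subgraph. So the f.g.i.p. and the h.n.p. can be checked on finite subgraphs, and we assume that the graph is finite.

### 4.1 Parabolic trees and the f.g.i.p.

By (H7), we may assume that each edge group is parabolic in both adjacent vertex groups. We take all peripheral subgroups to be infinite.

Following [BW], let $\Phi$ be the graph whose vertices are the pairs $(u,P)$, where $u$ is a vertex of $T$ and $P$ is a maximal parabolic subgroup of $G_u$. Each edge $e=[u,u']$ of $T$ gives an edge of $\Phi$, joining the pairs $(u,P)$ and $(u',P')$ for which $G_e\le P$ and $G_e\le P'$. Each component of $\Phi$ embeds in $T$ and is called a *parabolic tree*.

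The stabiliser of a parabolic tree is the fundamental group of a finite graph of finitely generated virtually abelian groups with virtually $\mathbb Z$ edge groups. For hyperbolic vertex groups, these graphs are the components of $\mathbb W(\mathbb A)$ in [DLLRW].

**Lemma 4.1.** *Let $Q$ be the fundamental group of a finite graph of finitely generated virtually abelian groups with virtually $\mathbb Z$ edge groups. If $Q$ does not contain $F_2\times\mathbb Z$, then $Q$ is amenable and has the f.g.i.p.*

*Proof.* After collapsing edges, we may assume that no non-loop edge has a surjective edge map. If no edge remains, then $Q$ is virtually abelian and we are done.

If all vertex groups are virtually $\mathbb Z$, we apply [DLLRW, §6]. It states that $Q$ then has the f.g.i.p., and is an amalgam with both indices equal to $2$ or an ascending HNN extension of a virtually $\mathbb Z$ group. These groups are amenable.

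Otherwise, the Bass–Serre tree of $Q$ has an edge $e=[v,v']$ such that $Q_v$ is not virtually $\mathbb Z$. If $Q_{v'}$ is not virtually $\mathbb Z$ either, put $w=v'$. If it is, then $e$ does not project to a loop, so there is $g\in Q_{v'}\setminus Q_e$, and we put $w=gv$. In both cases $w\neq v$, the group $Q_w$ is not virtually $\mathbb Z$, and $Q_v\cap Q_w$ is infinite.

Choose free abelian subgroups $Z_v\le Q_v$ and $Z_w\le Q_w$ of finite index, and a non-trivial $z\in Z_v\cap Z_w$. Since $Z_v$ has rank at least $2$, it contains an element $a$ no non-zero power of which fixes the first edge of $[v,w]$. Choose $b\in Z_w$ likewise for the last edge. By ping-pong, $\langle a,b\rangle$ is free of rank $2$. It commutes with $z$ and has trivial centre, so $\langle a,b,z\rangle\cong F_2\times\mathbb Z$, a contradiction. ∎

**Theorem 4.2.** *$G$ has the f.g.i.p. if and only if it does not contain $F_2\times\mathbb Z$.*

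*Proof.* Suppose that $G$ does not contain $F_2\times\mathbb Z$. By [BW, Theorems 1.4 and 2.6], $G$ is hyperbolic relative to the stabilisers of parabolic trees. Moreover, a subgroup of $G$ is relatively quasi-convex if it acts cocompactly on a subtree of $T$ with vertex stabilisers that are relatively quasi-convex in the $G_u$. As the edge groups are virtually $\mathbb Z$ and the vertex groups are admissible, this applies to all finitely generated subgroups.

Let $H,K\le G$ be finitely generated. By (H6), $H\cap K$ is generated by a finite set together with finitely many subgroups $(H\cap Q)\cap(K\cap Q)$, where $Q$ is the stabiliser of a parabolic tree. Again by (H6), $H\cap Q$ and $K\cap Q$ are finitely generated. By Lemma 4.1 so is their intersection, and hence so is $H\cap K$.

The converse holds because $F_2\times\mathbb Z$ does not have the f.g.i.p. ∎

### 4.2 A combination theorem for the c.e.p.

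Let $H$ be locally indicable and let $X$ be a non-empty $H$-set. Write $\Delta(X)$ for the kernel of the augmentation $\mathbb CX\to\mathbb C$. We use two observations.

**(Δ1)** The long exact homology sequence gives a map

$$H_1(H;\mathcal U(H))\to\mathcal U(H)\otimes_H\Delta(X),$$

natural in the pair $(H,X)$. By Shapiro's lemma and (R5), it is injective if all point stabilisers are amenable. It is bijective if they are also non-trivial.

**(Δ2)** Consider a bipartite tree with at least one edge. Let $W$ be one of its two vertex classes, and for $u\notin W$ let $X_u\subseteq W$ be the set of neighbours of $u$. Then $\Delta(W)=\bigoplus_{u\notin W}\Delta(X_u)$. Indeed, $\Delta(W)$ is isomorphic to the space of $1$-chains with boundary supported on $W$, and this space splits over the stars of the vertices $u$.

The next lemma is a standard ping-pong argument; compare [MP].

**Lemma 4.3.** *Let $A$ be torsion-free and admissible, with more than one parabolic point in its Bowditch boundary $\partial A$. Let $S\le A$ be finitely generated. Let $x_1,\dots,x_m$ be parabolic points in distinct $S$-orbits, with trivial stabilisers in $S$. Then there are non-trivial elements $c_i\in A_{x_i}$ such that $S*\langle c_1\rangle*\dots*\langle c_m\rangle\to A$ is injective.*

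*Proof.* As $S$ is relatively quasi-convex, each point of its limit set $\Lambda S$ is conical or has infinite stabiliser in $S$ [Hr]. Parabolic points of $A$ are not conical, so $x_i\notin\Lambda S$.

The group $S$ acts properly discontinuously on $\partial A\setminus\Lambda S$. Hence there are open neighbourhoods $O_i\subseteq\partial A\setminus\Lambda S$ of the $x_i$ such that the sets $sO_i$ are pairwise disjoint. We may assume that their union $O$ misses some point $p$. Indeed, either $\Lambda S\ne\emptyset$, or $S=1$ and we use that $\partial A$ is infinite.

The infinite group $A_{x_i}$ acts properly discontinuously on $\partial A\setminus\{x_i\}$. So a high power $c_i$ of any of its non-trivial elements satisfies $c_i^n(\partial A\setminus O_i)\subseteq O_i$ for all $n\ne0$.

An element of the free product outside $S$ has the form $ws$, where $s\in S$ and $w$ is a non-empty reduced word in the $S$-conjugates of the $c_i$. Since $sp\notin O$, ping-pong gives $wsp\in O$. Thus $ws\ne1$ in $A$. ∎

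**Lemma 4.4.** *Let $A$ be admissible and locally indicable, with the c.e.p., and suppose that its set $X$ of parabolic points is non-empty. For every finitely generated $S\le A$, the map*

$$\mathcal U(S)\otimes_S\Delta(X)\to\mathcal U(A)\otimes_A\Delta(X)$$

*is injective.*

*Proof.* If $X$ is a single point, then $\Delta(X)=0$. Assume otherwise. Tensor products commute with direct limits, so we may replace the source by $\mathcal U(S)\otimes_S\Delta(X')$, where $X'\subseteq X$ is a non-empty finite union of $S$-orbits.

Choose representatives of these orbits, and let $x_1,\dots,x_m$ be those with trivial stabiliser. Lemma 4.3 gives a finitely generated subgroup $S^+=S*\langle c_1\rangle*\dots*\langle c_m\rangle$ of $A$.

View $S^+$ as the fundamental group of a star of groups with central group $S$ and one edge for each representative $x$. The edge group is $S_x$. The leaf group is $\langle c_i\rangle$ if $x=x_i$, and $S_x$ otherwise. Let $X^+$ be the set of vertices of the Bass–Serre tree lying over leaves.

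The neighbours of the central vertex form a copy of $X'$, and the inclusion $X'\subseteq X$ extends to an equivariant map $X^+\to X$. By (Δ2), $\Delta(X^+)=\mathbb CS^+\otimes_S\Delta(X')$. All point stabilisers in $X^+$ and in $X$ are amenable and non-trivial. Hence (Δ1) identifies the corestriction for $S^+\le A$ with the map

$$\mathcal U(S^+)\otimes_S\Delta(X')\to\mathcal U(A)\otimes_A\Delta(X).$$

This map is injective by the c.e.p. Finally, $\mathcal U(S)\otimes_S\Delta(X')$ embeds in $\mathcal U(S^+)\otimes_S\Delta(X')$, since both arise from the vector space $\mathcal D(S)\otimes_S\Delta(X')$ by extending scalars. ∎

Assume that $T$ has an edge, and let $W$ be the set of parabolic trees. Let $T'$ be the bipartite graph in which a vertex $u$ of $T$ is joined to each parabolic tree containing some pair $(u,P)$. This is a version of the tree of cylinders [GL].

The graph $T'$ is a tree. Indeed, joining each $u$ to all the pairs $(u,P)$ in $\Phi$ blows up each vertex of $T$ into a star, and $T'$ is obtained by then collapsing the components of $\Phi$. Since parabolic trees embed in $T$, the set $X_u$ of neighbours of $u$ is $G_u$-equivariantly identified with the set of parabolic points of $G_u$.

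**Theorem 4.5.** *Suppose that $G$ does not contain $F_2\times\mathbb Z$, and that each vertex group is locally indicable and has the c.e.p. Then $G$ is locally indicable and has the c.e.p. and the h.n.p.*

*Proof.* The edge groups are torsion-free, hence infinite cyclic. A non-trivial finitely generated $L\le G$ is the fundamental group of a finite graph of finitely generated locally indicable groups with cyclic edge groups. If this graph is not a tree, then $L$ maps onto $\mathbb Z$. If it is a tree, the vertices and edges with non-trivial groups form a non-empty forest, so

$$b_1(L)\ge\sum_vb_1(L_v)-\sum_eb_1(L_e)\ge1.$$

Thus $G$ is locally indicable. By Theorems 4.2 and 2.4, it remains to prove the c.e.p., and we may assume that $T$ has an edge.

Let $H\le G$ be finitely generated. Stabilisers of elements of $W$ are amenable by Lemma 4.1. By (Δ1), it suffices to prove that

$$\mathcal U(H)\otimes_H\Delta(W)\to\mathcal U(G)\otimes_G\Delta(W)$$

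is injective. By (Δ2), this map is a direct sum over the $G$-orbits of vertices $u$ of $T$. With $A=G_u$, the summand for $u$ is

$$\bigoplus_{HgA}\mathcal U(H)\otimes_{H\cap gAg^{-1}}g\Delta(X_u)\longrightarrow\mathcal U(G)\otimes_A\Delta(X_u).\tag{4.1}$$

For each double coset representative $g$, the group $S_g=A\cap g^{-1}Hg$ is finitely generated. By Lemma 4.4, a basis of $\mathcal D(S_g)\otimes_{S_g}\Delta(X_u)$ maps to an $S_g$-independent family $(v_{gb})_b$ in $\mathcal D(A)\otimes_A\Delta(X_u)$.

After translation by the elements $g$, these bases form a $\mathcal U(H)$-basis of the source of (4.1). That basis is sent to the family $(g\otimes v_{gb})_{g,b}$, which is $H$-independent by Lemma 1.3. So (4.1) is injective. ∎

Theorem C(2) follows from Theorem 4.5, Corollary 3.4 and Example 1.6.

**Example 4.6.** Let $G=\langle a,b,t\mid t[a,b]t^{-1}=[a,b]^2\rangle$. The stabilisers of its parabolic trees are conjugates of $\mathrm{BS}(1,2)$, which has the f.g.i.p. The proof of Theorem 4.2 shows that $G$ has the f.g.i.p., so it has the h.n.p. It is not subgroup separable, and it is not covered by [FM].

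**Remark 4.7.** In Theorem C(2), finitely generated subgroups have finite classifying spaces and vanishing $L^2$-Betti numbers above degree $1$. For the vertex groups, see the proof of Corollary 3.4 and [BKo]. The property passes to $G$ by the Mayer–Vietoris sequence. Hence $\beta=\max\{-\chi,0\}$ on these subgroups, and (HN) is the inequality considered in [AJ, FM].

## 5. Bounds on the ranks of intersections

To pass from (HN) to (B), we bound the rank of a subgroup linearly in terms of $\beta$.

**Lemma 5.1.** *Let a locally indicable group $L$ be the fundamental group of a finite graph of non-trivial finitely generated groups $L_v$, with $m_0$ trivial and $m_1$ non-trivial edge groups. Then*

$$m_0\le\beta(L)\qquad\text{and}\qquad\operatorname{rk}L\le\sum_v(\operatorname{rk}L_v-1)+m_0+m_1+1.$$

*If the edge groups are cyclic, then $\beta(L)=\sum_v\beta(L_v)+m_0$.*

*Proof.* The group $L$ is generated by the vertex groups and one element for each edge outside a spanning tree. This gives the bound on the rank. The other two statements follow from the Mayer–Vietoris sequence with coefficients in $\mathcal D=\mathcal D(L)$, which reads

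$$\bigoplus_eH_1(L_e;\mathcal D)\to\bigoplus_vH_1(L_v;\mathcal D)\to V(L)\to\mathcal D^{m_0}\to0.\qquad∎$$

If $L$ is not free, trivial vertex groups can always be removed by collapsing edges with trivial group. This leaves the non-trivial vertex and edge groups unchanged.

**Proposition 5.2.** *Let $A$ be cubulated, locally quasi-convex and hyperbolic. There is a constant $C$ such that $\operatorname{rk}L\le C\beta(L)$ for every finitely generated $L\le A$ that is not virtually cyclic.*

*Proof.* First suppose that $A$ is free-by-cyclic. By (H3), it is an HNN extension of a finitely generated free group $F_0$, with one associated subgroup $B$ a free factor. We show that every finitely generated $L\le A$ satisfies

$$\operatorname{rk}L\le(3\beta(F_0)+1)\,\beta(L)+1.\tag{5.1}$$

We may assume that $L$ is not free. It splits as a finite graph of finitely generated free groups $L_v$, which are intersections of $L$ with conjugates of $F_0$ indexed by distinct double cosets. Corollary 3.4 gives

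$$\sum_v\beta(L_v)\le\beta(F_0)\,\beta(L).$$

Orient the edges so that those leaving a vertex correspond to cosets of $B$. By the Kurosh theorem, the free product of the groups of the edges leaving $v$ is a free factor of $L_v$. So at most $\operatorname{rk}L_v$ edges with non-trivial group leave $v$. If $L_v$ is cyclic and such an edge $e$ exists, then $L_e=L_v$.

The edges of this last kind form a forest. Indeed, a cycle among them would be directed, and would give a Baumslag–Solitar subgroup of the hyperbolic group $A$. Collapse this forest, and then remove the trivial vertex groups. The non-cyclic vertex groups are unchanged, and now

$$m_1\le\sum_{L_v\text{ non-cyclic}}\operatorname{rk}L_v\le2\sum_v\beta(L_v).$$

Lemma 5.1 gives (5.1).

In general, by (H2) we may choose a free-by-cyclic subgroup $A_1\le A$ of finite index $m$. Put $L_1=L\cap A_1$. Then $\operatorname{rk}L\le\operatorname{rk}L_1+m$ and $\beta(L_1)\le m\beta(L)$. As $L_1$ is not cyclic, (5.1) shows that the integer $\beta(L_1)$ is at least $1$. The additive constants can therefore be absorbed into $C$. ∎

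**Lemma 5.3.** *Let $A$ be torsion-free, cubulated, locally quasi-convex and hyperbolic, and let $P\le A$ be maximal cyclic. There is a constant $C$ such that, for every finitely generated non-cyclic $S\le A$, at most $C\beta(S)$ double cosets $SgP$ satisfy $S\cap gPg^{-1}\ne1$.*

*Proof.* The subgroup $P$ is malnormal. So the double $D=A*_PA$ is torsion-free, hyperbolic, cubulated and locally quasi-convex, by (H4) and (H5).

Take $n\ge1$ double cosets $Sg_iP$ as in the statement. Form the graph of groups with two vertex groups equal to $S$, joined by $n$ edges with groups $S\cap g_iPg_i^{-1}$. It immerses in the graph of groups defining $D$, so its fundamental group $\widehat S$ embeds in $D$ [Ba].

By Lemma 5.1, $\beta(\widehat S)=2\beta(S)$. Also, $\widehat S$ maps onto a free group of rank $n-1$. Proposition 5.2 for $D$ gives $n-1\le2C_D\beta(S)$, and Proposition 5.2 for $A$ shows that the integer $\beta(S)$ is at least $1$. Hence $n\le(2C_D+1)\beta(S)$. ∎

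**Proposition 5.4.** *Let $G$ be the fundamental group of a finite graph of torsion-free cubulated locally quasi-convex hyperbolic groups with infinite cyclic edge groups. If $G$ does not contain $F_2\times\mathbb Z$, then there is a constant $C$ such that $\operatorname{rk}L\le C\beta(L)+2$ for all finitely generated $L\le G$.*

*Proof.* By Proposition 5.2 we may assume that the graph has an edge. We may also assume that $L$ is not free. Take as peripheral subgroups of the vertex groups the maximal cyclic subgroups containing edge groups.

The action on $T'$ splits $L$ as a finite bipartite graph of finitely generated groups with cyclic edge groups. By the classification quoted in Lemma 4.1, the stabilisers of elements of $W$ are isomorphic to $\mathbb Z$ or to some $\mathrm{BS}(1,n)$. So the corresponding vertex groups of $L$ have rank at most $2$. Denote the other vertex groups by $L_u$.

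If $L_u$ is cyclic, malnormality shows that at most one adjacent edge has non-trivial group, and that this group equals $L_u$. Collapse all such edges, and then remove the trivial vertex groups. Each remaining edge with non-trivial group was adjacent to a non-cyclic $L_u$.

There are finitely many orbits of vertices and edges in $T'$. So Lemmas 5.3 and 5.1 and Proposition 5.2 give a constant $C_1$, independent of $L$, such that

$$m_0\le\beta(L),\qquad m_1+\sum_{L_u\text{ non-cyclic}}\operatorname{rk}L_u\le C_1\sum_u\beta(L_u)\le C_1\beta(L).$$

There are at most $m_0+m_1+1$ vertices. Lemma 5.1 therefore gives

$$\operatorname{rk}L\le\sum_{L_u\text{ non-cyclic}}\operatorname{rk}L_u+2(m_0+m_1+1)\le(2C_1+2)\beta(L)+2.\qquad∎$$

**Theorem 5.5.** *Let $G$ be the fundamental group of a finite graph of cubulated locally quasi-convex hyperbolic groups with virtually $\mathbb Z$ edge groups. If $G$ is virtually torsion-free and does not contain $F_2\times\mathbb Z$, then it satisfies (B) for some constant.*

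*Proof.* Let $G_1\le G$ be torsion-free of finite index $m$. Its action on $T$ shows that it satisfies the hypotheses of Proposition 5.4 and Theorem C(2).

Let $H,K\le G$ be finitely generated and non-trivial, and put $H_1=H\cap G_1$ and $K_1=K\cap G_1$. Then

$$\operatorname{rk}(H\cap K)\le\operatorname{rk}(H_1\cap K_1)+m\le C\beta(H_1)\beta(K_1)+2+m.$$

By (R5), the right-hand side is at most $(Cm^2+2+m)\operatorname{rk}(H)\operatorname{rk}(K)$. ∎

**Theorem 5.6.** *For a cubulated hyperbolic group $G$, the f.g.i.p., local quasi-convexity and the bound (B) are equivalent. If $G$ is torsion-free, they are also equivalent to the h.n.p.*

*Proof.* If $G$ is locally quasi-convex, it is virtually torsion-free by (H2). It then satisfies (B), by Theorem 5.5 for a single vertex, and it has the h.n.p. in the torsion-free case, by Corollary 3.4. Each of these properties implies the f.g.i.p.

It remains to see that the f.g.i.p. implies local quasi-convexity. This is a standard hierarchy argument, which we include for completeness. Local quasi-convexity is invariant under passing to and from finite index subgroups. By [Ag], we may therefore assume that $G$ is the fundamental group of a compact special cube complex. Cutting along hyperplanes gives a finite quasi-convex hierarchy [Wi], and we argue by induction on its length.

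Thus $G$ splits over a quasi-convex subgroup $E$, and its vertex groups are locally quasi-convex by induction. The subgroup $E$ is separable [HaW], so it is almost malnormal in some finite index subgroup of $G$ [HrW, §9]. Let $G_1$ be the normal core of that subgroup.

All edge stabilisers of $G_1$ on the Bass–Serre tree are almost malnormal in $G_1$. By the f.g.i.p., every finitely generated subgroup of $G_1$ has finitely generated vertex stabilisers. By (H5), $G_1$ is locally quasi-convex, and hence so is $G$. ∎
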